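\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\Sf}{\mathscr S}
\newcommand{\Rf}{\mathscr R}
\newcommand{\Wf}{\mathscr W}
\newcommand{\Tf}{\mathscr T}
\newcommand{\E}{\mathcal E}
\newcommand{\Rz}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\title[The two-weight Coifman--Fefferman problem]{The two-weight
Coifman--Fefferman and Fefferman--Stein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

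\begin{document}
\begin{abstract}
For $1<p<\infty$, we characterize the weights $u$ and the Radon
measures $\nu$ on $\R^n$ for which the Riesz transforms are controlled
in $L^p(u)$ by the Hardy--Littlewood maximal function in $L^p(\nu)$.
The same pairs work for all Calder\'on--Zygmund operators, for sparse
operators, and for the two-weight Fefferman--Stein inequality. The
characterization consists of two local conditions in which only a part
of Muckenhoupt's $C_p$ tail may be used. With the full tail the
statement is false. When the two weights coincide, we recover the
$C_p$ theorem of Lerner and Ombrosi.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $1<p<\infty$. We write $M$ for the uncentered
maximal operator over cubes, $f^\#$ for the sharp maximal function, and
$\Rz=(\Rz_1,\dots,\Rz_n)$ for the vector of Riesz transforms. For
$n=1$, this is the Hilbert transform $H$.

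Coifman and Fefferman~\cite{CF} showed that singular integrals are
controlled by $M$ in $L^p(w)$ when $w\in A_\infty$.
Muckenhoupt~\cite{Muck} conjectured that the exact condition for $H$ is
$w\in C_p$: for some $r>1$ and all cubes $I$,
\begin{equation}\label{eq:Cp}
 \Big(\frac1{|I|}\int_Iw^r\Big)^{1/r}\leq\frac C{|I|}\int(M\one_I)^pw .
\end{equation}
After the work of Sawyer~\cite{Sawyer83}, Yabuta~\cite{Yabuta} and
Lerner~\cite{LernerWeak}, the conjecture was recently proved by Lerner
and Ombrosi~\cite{LO}.

The one-weight theorems for $M$ and for singular integrals were
followed by two-weight characterizations; see
\cite{Sawyer82,Sawyer88,LSSU,Lacey,LSSW}. For the control of singular
integrals \emph{by} $M$, the corresponding problem is to describe all
pairs $(u,\nu)$ such that
\begin{equation}\label{eq:main}
 \int_{\R^n}|Tf|^pu\leq C\int_{\R^n}(Mf)^p\,d\nu .
\end{equation}
Sufficient conditions are known, typically with a maximal function of
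$u$ in place of $\nu$; see \cite{Lerner04,CMP,CO}. We know of no
earlier characterization. The obvious guess is \eqref{eq:Cp} with $u$
on the left and $\nu$ on the right. It is wrong even for $r=\infty$, as
we show in Appendix~\ref{app}. We solve the problem by identifying the
part of the right-hand side of \eqref{eq:Cp} that can be used.

Let $u\geq0$ be locally integrable, and let $\nu$ be a Radon measure
with $\int(1+|x|)^{-np}d\nu<\infty$. Without this assumption the
right-hand side of \eqref{eq:main} is infinite for all $f\neq0$. Fix a
dyadic grid $\D$. The \emph{full tail} of $Q\in\D$ is
\begin{equation}\label{eq:full}
 \tau(Q)=\int(M\one_Q)^p\,d\nu
 \asymp\sum_{P\in\D,\ P\supseteq Q}\nu(3P)\frac{|Q|^p}{|P|^p}.
\end{equation}
We call $W$ a \emph{partial tail} of $\nu$ if
\begin{equation}\label{eq:partial}
 W(Q)=\nu(3Q)+\sum_{P\in\D,\ P\supsetneq Q}b_P\frac{|Q|^p}{|P|^p},
\end{equation}
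where the coefficients satisfy, for all $Q\in\D$,
\begin{equation}\label{eq:packing}
 0\leq b_Q\leq\nu(3Q),\qquad\sum_{P\in\D,\ P\subseteq Q}b_P\leq CW(Q).
\end{equation}
The choice $b_P=0$ is always allowed. With $f_Q=|Q|^{-1}\int_Qf$, put
\[
 L_Q=\log(e+u/u_Q),\qquad \E_s(Q)=\int_QL_Q^s\,u ,
\]
and $\E_s(Q)=0$ if $u_Q=0$.

A family $\Sf$ of cubes is \emph{$\eta$-sparse} if its members $I$
contain disjoint sets of measure at least $\eta|I|$; we then set
$A_\Sf f=\sum_{I\in\Sf}f_I\one_I$. A Calder\'on--Zygmund operator is an
$L^2$-bounded operator whose kernel satisfies the usual size and Dini
continuity conditions.

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Inequality \eqref{eq:main} holds for $T=\Rz$ and all bounded
compactly supported $f$.
\item[(ii)] The same is true for every Calder\'on--Zygmund operator $T$.
\item[(iii)] We have $\int|f|^pu\leq C\int(f^\#)^p\,d\nu$ whenever
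$f\in L^1_{\rm loc}$ and $|\{|f|>t\}|<\infty$ for all $t>0$.
\item[(iv)] We have $\int(A_\Sf f)^pu\leq C_\eta\int(Mf)^p\,d\nu$ for
all $0<\eta<1$, all $\eta$-sparse $\Sf$ and all $f\geq0$.
\item[(v)] There is a partial tail $W$ of $\nu$ such that, for every
$Q\in\D$,
\begin{equation}\label{eq:direct}
 \E_p(Q)\leq CW(Q),
\end{equation}
and, for every finite sum $\phi=\sum h_R\one_R$ over dyadic
$R\subseteq Q$ with $h_R\geq0$,
\begin{equation}\label{eq:dual}
 \sum_Rh_R\,\E_1(R)\leq Cu(Q)^{1/p'}
 \Big(\int_{3Q}(M\phi)^p\,d\nu+W(Q)\phi_Q^p\Big)^{1/p}.
\end{equation}
\end{enumerate}
\end{theorem}

The equivalence of (i)--(iv) has no counterpart for ordinary two-weight
inequalities, where neither of the operators $H$ and $M$ dominates the
other~\cite{RS}. In a Banach function space, the equivalence of the
Coifman--Fefferman and Fefferman--Stein inequalities was obtained
in~\cite{LernerNote} under an additional assumption on the space.

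Conditions \eqref{eq:direct} and \eqref{eq:dual} play the roles of
Sawyer's direct and dual testing conditions. The dual one still
involves a test function. It cannot be omitted, but it can be traded
for a power of a double logarithm.

\begin{theorem}\label{thm:bump}
Let $\delta>0$. If some partial tail $W$ of $\nu$ satisfies
\begin{equation}\label{eq:bump}
 \int_QL_Q^p\,\log^{p-1+\delta}(e+L_Q)\,u\leq CW(Q)\qquad(Q\in\D),
\end{equation}
then {\rm(i)--(v)} hold. With an exponent below $p-1$ in place of
$p-1+\delta$, the constant in {\rm(i)} cannot be bounded in terms of
those in \eqref{eq:packing} and \eqref{eq:bump}.
\end{theorem}

Whether a partial tail satisfying \eqref{eq:direct} or \eqref{eq:bump}
exists is decided by an explicit monotone iteration; see
Remark~\ref{rem:iteration}. For some measures there is nothing to
choose.

\begin{corollary}\label{cor:Cp}
If $d\nu=w\,dx$ with $w\in C_p$, then the full tail is comparable to a
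partial tail. Hence, for any $u$, one may take $W=\tau$ in
Theorems~\ref{thm:main} and~\ref{thm:bump}. In particular,
{\rm(i)--(v)} hold for $u=w$.
\end{corollary}

The last assertion is the theorem of Lerner and Ombrosi.

\subsection{Idea of the proof}

\noindent\emph{Why only a part of the tail is available.}
The mass of $\nu$ near a point enters the tails of small cubes at all
distances from that point. The integral $\int(Mf)^pd\nu$ counts this
mass only once, because $Mf$ is a supremum. Condition
\eqref{eq:packing} limits how often the same mass may be used.

\medskip
\noindent\emph{Finding the partial tail.}
Both (i) and (iii) imply an inequality for entropies. On each cube we
consider the largest amount by which its left-hand side can exceed the
local part of its right-hand side. Two operations on test functions,
concentrating the mass in a child and placing functions on disjoint
subcubes, give two inequalities for this excess. They produce the
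coefficients $b_P$. Taking the value of an extremal problem as the
unknown is the Bellman function method, as in~\cite{NTV}.

\medskip
\noindent\emph{Cubes with a large tail.}
Here we follow~\cite{LO}. The maximal averages of $f$, their division
into rapid and slow growth, the retention of one ordinary average, and
the absorption of terms with a large tail all come from that paper. The
remaining cubes, which we call local, need a new covering lemma. It
controls the overlap of their triples without any doubling assumption.

\medskip
\noindent\emph{Local cubes.}
We use parallel stopping cubes, as in the treatment of positive
operators in~\cite{Hytonen}. The natural test function for
\eqref{eq:dual} is a discretization of $Mf$, but its maximal function
is too large. We keep the level $2^k$ of this function only on a deep
generation of the sparse family. This restores the bound for the
maximal function and loses only a summable error.

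\medskip
\noindent\emph{Organization of the paper.}
Section~\ref{sec:prelim} contains notation and auxiliary estimates.
Necessity is proved in Sections~\ref{sec:entropy} and~\ref{sec:tail},
and sufficiency in Sections~\ref{sec:local} and~\ref{sec:completion}.
Section~\ref{sec:remarks} treats $C_p$ weights and the search for the
partial tail. The two counterexamples are in Appendix~\ref{app}.

\section{Preliminary facts}\label{sec:prelim}

Cubes are half-open and have sides parallel to the axes. The grid $\D$
is a dyadic lattice in the sense of \cite[Definition~2.1]{LN}, with
side lengths $\ell(Q)=2^k$. The letters $P,Q,R,G$ denote its members.
We write $\widehat Q$ for the parent and $Q^{(k)}$ for the $k$th
ancestor; note that $5Q\subset3\widehat Q$. Two dyadic cubes of equal
size are \emph{neighbors} if each lies in the triple of the other.
Parents of neighbors are neighbors. Implicit constants depend only on
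$n,p,\eta,\delta$ and the constants in the hypotheses.

The functions $Mf$ and $f^\#$ are defined at every point and are lower
semicontinuous, so they can be integrated against $\nu$.
By \eqref{eq:full}, every partial tail satisfies $W\lesssim\tau$, and
\begin{equation}\label{eq:decay}
 2^{-knp}\tau(Q^{(k)})\to0\qquad(k\to\infty).
\end{equation}

For $\phi\geq0$ supported in $Q$, let
$M_Q\phi=\sup_{P\subseteq Q}\phi_P\one_{3P}$. Then
\begin{equation}\label{eq:localmax}
 M_Q\phi\leq3^n\one_{3Q}M\phi,\qquad
 M\phi\lesssim M_Q\phi+\phi_QM\one_Q .
\end{equation}
For the second bound, cover a cube $I$ with $\ell(I)\leq\ell(Q)$ by at
most $2^n$ dyadic cubes of comparable size whose triples contain $I$.
Larger cubes $I$ give the term $\phi_QM\one_Q$.

\begin{lemma}\label{lem:ac}
If $u(Q)\lesssim\tau(Q)$ for all $Q\in\D$, then $u\,dx\lesssim d\nu$.
\end{lemma}

\begin{proof}
Let $\psi\geq0$ be continuous with compact support, and put
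$\psi_\ell=\sum_{\ell(Q)=\ell}(\sup_Q\psi)(M\one_Q)^p$. The hypothesis
gives $\int\psi u\lesssim\int\psi_\ell\,d\nu$. Since $p>1$, we have
$\limsup_{\ell\to0}\psi_\ell\lesssim\psi$ and
$\psi_\ell\leq C_\psi(1+|x|)^{-np}$ for $\ell\leq1$. Fatou's lemma
gives $\int\psi u\lesssim\int\psi\,d\nu$.
\end{proof}

Fix a bounded compactly supported $f\geq0$, not zero almost everywhere.
Let $\omega_Q=\sup_{I\supseteq Q}f_I$, the supremum being over all
cubes, and put
\[
 a_Q=f_{3Q}\,\omega_Q^{p-1},\qquad\text{so that}\quad
 f_{3Q}^p\leq a_Q\leq\omega_Q^p .
\]
Doubling the side of $I$ shows that
$\omega_{\widehat Q}\leq\omega_Q\leq2^n\omega_{\widehat Q}$, and that
$\omega_{Q'}\leq2^n\omega_Q$ for neighbors. We call $Q$ \emph{rapid} if
$\omega_Q\geq2^{2n+1}\omega_{Q^{(6)}}$, and \emph{slow} otherwise.

\begin{lemma}\label{lem:growth}
For $s>0$, at every point,
\begin{equation}\label{eq:rapid}
 \sum_{Q\ \rm rapid}\omega_Q^s\one_{3Q}\leq C_s(Mf)^s .
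\end{equation}
There is $C_0=C_0(n,p)$ such that, for every $P$,
\begin{equation}\label{eq:slow}
 \sum_{Q\subseteq P,\ Q\ \rm slow}a_Q|Q|^p\leq C_0\,a_P|P|^p .
\end{equation}
The slow cubes with $a_Q>0$ have bounded size.
\end{lemma}

\begin{proof}
Fix $x$. If $x\in3Q$, let $Q'$ be the neighbor of $Q$ containing $x$.
The cubes $Q'$ form a chain, and each comes from at most $3^n$ cubes
$Q$.

If $Q$ is rapid, then $\omega_{Q'}\geq2\omega_{Q'^{(6)}}$, and so
$\omega_Q^s\leq C_s(\omega_{Q'}^s-\omega_{Q'^{(6)}}^s)$. These
nonnegative differences telescope along the chain, and
$\omega_{Q'}\leq Mf(x)$. This proves \eqref{eq:rapid}.

Put $\mu_Q=\omega_Q|Q|$, so that $\mu_Q\leq\mu_{\widehat Q}$. If $Q$ is
slow, then $\omega_{Q'}\leq2^{4n+1}\omega_{Q'^{(6)}}$, whence
$\mu_{Q'}\leq\frac12\mu_{Q'^{(6)}}$. Thus
$\mu_Q^{p-1}\lesssim\mu_{Q'^{(6)}}^{p-1}-\mu_{Q'}^{p-1}$. Telescoping
over the scales not exceeding $\ell(P)$ gives
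\[
 \sum_{Q\subseteq P,\ Q\ \rm slow}\mu_Q^{p-1}\one_{3Q}
 \lesssim\mu_P^{p-1}\one_{3P}.
\]
Integrating against $f$, we get \eqref{eq:slow}.

Finally, suppose that $3Q$ meets the support of $f$ and that $\ell(Q)$
exceeds its diameter. Then $\omega_Q\geq\|f\|_1(3\ell(Q))^{-n}$ and
$\omega_{Q^{(6)}}\leq\|f\|_1(64\ell(Q))^{-n}$, so $Q$ is rapid.
\end{proof}

Let $\Omega_k=\{Mf>2^k\}$. The \emph{level} $k(Q)$ is the largest
integer $k$ with $5Q\subset\Omega_k$. It does not decrease when we pass
to a subcube. Let $\Wf_k$ be the family of maximal dyadic cubes with
$5Q\subset\Omega_k$.

\begin{lemma}\label{lem:levels}
We have $f_{3Q}\leq\omega_Q\lesssim2^{k(Q)}$, and
\begin{gather}
 |Q\cap\Omega_k|\lesssim2^{k(Q)-k}|Q|,\label{eq:weak}\\
 \sum_k2^{kp}\sum_{R\in\Wf_k}\nu(3R)\lesssim\int(Mf)^p\,d\nu .
 \label{eq:whitney}
\end{gather}
\end{lemma}

\begin{proof}
Enlarging cubes gives $\omega_Q\leq5^n\inf_{5Q}Mf\leq5^n2^{k(Q)+1}$.
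On $Q$ we have $Mf\leq\max(M(f\one_{3Q}),2^n\omega_Q)$, so
\eqref{eq:weak} follows from the weak type $(1,1)$ of $M$. If
$R\in\Wf_k$ and $x\in3R$, then
$\ell(R)\asymp\operatorname{dist}(x,\Omega_k^c)$. Hence
$\sum_{R\in\Wf_k}\one_{3R}\lesssim\one_{\Omega_k}$, which gives
\eqref{eq:whitney}.
\end{proof}

Call a finite family $\Sf\subset\D$ \emph{thin} if
$\sum_{Q\in\Sf,\,Q\subsetneq P}|Q|\leq|P|/2$ for all $P\in\Sf$. For any
$R\in\D$, divide the cubes of $\Sf$ contained in $R$ into generations,
the maximal ones forming generation $0$. Generation $j$ has total
measure at most $2^{-j}|R|$. Put
$N_R=\sum_{Q\in\Sf,\,Q\subseteq R}\one_Q$. Then
\begin{equation}\label{eq:count}
 \int N_R^s\,u\leq C_s\E_s(R)\qquad(s\geq1).
\end{equation}
Indeed, $N_R\lesssim L_R$ where $u>2^{N_R/2}u_R$, and the rest of the
integral is at most $u_R\int_RN_R^s2^{N_R/2}\leq C_su(R)$.

\section{An entropy inequality}\label{sec:entropy}

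For $F\geq0$ and a cube $I$, write
$\E(F,I)=\int_IF\log(e+F/F_I)$. Stein's inequality~\cite{Stein} says
that $\E(F,I)$ is at most $C_n$ times the integral over $I$ of the
dyadic maximal function of $F$ relative to $I$. We need a version of
his theorem for Riesz transforms in which the cube is not enlarged and
$F$ is not cut off.

\begin{lemma}\label{lem:riesz}
If $F\geq0$ is bounded and compactly supported, then
\[
 \E(F,R)\lesssim\int_R|\Rz F|+\int_RF\qquad(R\in\D).
\]
\end{lemma}

\begin{proof}
For a cube $I$ with center $c_I$, put
$\kappa_I(x)=(1+|x-c_I|/\ell(I))^{-n-1}$. Fix a nonzero smooth
$\beta\geq0$ supported in $[-\frac14,\frac14]^n$, and let
$\beta_I(x)=\ell(I)\beta((x-c_I)/\ell(I))$. Up to sign,
$\sum_j\Rz_j\partial_j\beta_I=(-\Delta)^{1/2}\beta_I$. This function is
bounded uniformly in $I$. Outside $I$ it equals
$-c_n\int\beta_I(y)|x-y|^{-n-1}dy\asymp-\kappa_I(x)$. Pairing it with
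$F$, we obtain
\begin{equation}\label{eq:poisson}
 \int\kappa_IF\lesssim\int_I|\Rz F|+\int_IF .
\end{equation}

Next we show that
\begin{equation}\label{eq:interior}
 \E(F,I)\lesssim Z:=\int_{2I}|\Rz F|+\int_IF .
\end{equation}
Let $F_0=F\one_{8I}$. By \eqref{eq:poisson}, $\|F_0\|_1\lesssim Z$, and
the oscillation of $\Rz(F-F_0)$ on $2I$ is $O(Z/|I|)$. By the weak type
$(1,1)$, there is a point of $I$ where both $|\Rz F_0|$ and $|\Rz F|$
are $O(Z/|I|)$. Hence $|\Rz(F-F_0)|\lesssim Z/|I|$ on $2I$, and
$\int_{2I}|\Rz F_0|\lesssim Z$.

Take a smooth $\chi$ with $\one_I\leq\chi\leq\one_{2I}$ and
$|\nabla\chi|\lesssim1/\ell(I)$. The kernel of $[\Rz,\chi]$ is
$O(\ell(I)^{-1}|x-y|^{1-n})$, so $\int_{4I}|\Rz(\chi F)|\lesssim Z$.
The function $F_1=\chi F-|I|^{-1}(\int\chi F)\one_I$ has mean zero and
is supported in $2I$. It follows that
$\|F_1\|_1+\|\Rz F_1\|_1\lesssim Z$. By the maximal characterization of
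$H^1$ \cite{FS},
\[
 \Big\|\sup_{t>0}|\varphi_t*F_1|\Big\|_1\lesssim Z
\]
for a fixed smooth compactly supported $\varphi\geq\one_{[-1,1]^n}$.
Since $\chi F\geq F\one_I\geq0$, this gives
$\int_IM(F\one_I)\lesssim Z$. Stein's inequality now proves
\eqref{eq:interior}.

Finally, take a Whitney decomposition of the interior of $R$ into cubes
$I$ whose doubles lie in $R$ and have bounded overlap. For $x\in I$,
\[
 \log(e+F(x)/F_R)\leq\log(e+F(x)/F_I)+\log(e+|R|/|I|).
\]
The last term is $O(\sum_{I'}\kappa_{I'}(x))$, the sum being over the
Whitney cubes. Indeed, for each $t$ between $\ell(I)$ and $\ell(R)$,
the segment from $x$ to the center of $R$ meets a Whitney cube of side
comparable to $t$ at distance $O(t)$ from $x$. It remains to sum
\eqref{eq:poisson} and \eqref{eq:interior} over the Whitney cubes.
\end{proof}

Call $g\geq0$ \emph{admissible} if $g$ and $gu$ are bounded and
compactly supported. For a finitely supported nonnegative sequence
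$h=(h_R)_{R\in\D}$, put
\[
 \phi=\sum_Rh_R\one_R,\qquad
 \Gamma(h)=\sup\Big\{\Big(\sum_Rh_R\,\E(gu,R)\Big)^p:\
 g\text{ admissible},\ \|g\|_{L^{p'}(u)}\leq1\Big\}.
\]

\begin{proposition}\label{prop:model}
Each of {\rm(i)} and {\rm(iii)} implies that
$\Gamma(h)\lesssim\int(M\phi)^p\,d\nu$ for all $h$.
\end{proposition}

\begin{proof}
Let $F=gu$, with $g$ as in the definition of $\Gamma$.

Assume (i). Testing it on the indicator of $Q+2\ell(Q)e_1$ gives
$u(Q)\lesssim\tau(Q)$. By Lemma~\ref{lem:ac},
$\int\phi F\leq\|\phi\|_{L^p(u)}\lesssim\|M\phi\|_{L^p(\nu)}$. With
$\phi_j=\phi\operatorname{sgn}\Rz_jF$, we also have
\[
 \int\phi|\Rz_jF|=-\int(\Rz_j\phi_j)\,gu\lesssim\|M\phi\|_{L^p(\nu)}.
\]
Lemma~\ref{lem:riesz} gives the assertion.

Assume (iii). We use the adjoint of the linearized maximal operator, as
in~\cite{LernerFS}. By Stein's inequality, it is enough to bound
$\int\phi\,\sup_QF_Q\one_Q$. By monotone convergence we may let $Q$ run
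over a finite family. The supremum then equals $\sum_QF_Q\one_{E_Q}$
with disjoint sets $E_Q\subset Q$. Choose functions
$\one_Q\leq\chi_Q\leq\one_{3Q}$ with
$|\nabla\chi_Q|\lesssim1/\ell(Q)$. The integral is at most
$\int\Phi\,gu\leq\|\Phi\|_{L^p(u)}$, where
\[
 \Phi=\sum_Q\Big(\frac1{|Q|}\int_{E_Q}\phi\Big)\chi_Q .
\]
Let $I$ be a cube and $x\in I$. The terms with $\ell(Q)\leq\ell(I)$
have total mean $O(\phi_{5I})$ over $I$. At each larger scale only
boundedly many terms are nonzero on $I$, and each oscillates there by
$O(M\phi(x)\ell(I)/\ell(Q))$. Thus $\Phi^\#\lesssim M\phi$ everywhere,
and (iii) applies.
\end{proof}

\section{Construction of the partial tail}\label{sec:tail}

We first describe partial tails without reference to the coefficients.

\begin{lemma}\label{lem:convert}
Let $U:\D\to[0,\infty)$ and $K\geq1$. Suppose that $U\leq K\tau$ and
that, for all $Q$,
\begin{equation}\label{eq:U}
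 U(Q)\leq2^{-np}\big(U(\widehat Q)+K\nu(3\widehat Q)\big),\qquad
 \sum_{P\subsetneq Q}U(P)\leq K\big(U(Q)+\nu(3Q)\big).
\end{equation}
Then there is a partial tail $W$ with $U\leq\max(K,2^{np})\,W$.
\end{lemma}

\begin{proof}
Let $b_P$ be the minimum of $\nu(3P)$ and $\max_{\widehat Q=P}U(Q)$.
Whichever of the two is smaller, we have
$U(Q)\leq2^{-np}(U(\widehat Q)+K_1b_{\widehat Q})$ with
$K_1=\max(K,2^{np})$. Iterating and using \eqref{eq:decay}, we get
$U\leq K_1W$ for the function $W$ in \eqref{eq:partial}. Also
$\sum_{P\subseteq Q}b_P\leq\sum_{P\subsetneq Q}U(P)\leq K(K_1+1)W(Q)$.
\end{proof}

\begin{proposition}\label{prop:necessity}
If $\Gamma(h)\lesssim\int(M\phi)^p\,d\nu$ for all $h$, then {\rm(v)}
holds.
\end{proposition}

\begin{proof}
Write $h\prec Q$ if $h$ is supported on subcubes of $Q$. By
\eqref{eq:localmax}, there is $K>0$ such that
\[
 K^{-1}\Gamma(h)\leq\int(M_Q\phi)^p\,d\nu+\tau(Q)\phi_Q^p
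 \qquad(h\prec Q).
\]
Define the \emph{excess}
\[
 B(Q)=\sup\Big\{K^{-1}\Gamma(h)-\int(M_Q\phi)^p\,d\nu:\
 h\prec Q,\ \phi_Q\leq1\Big\}.
\]
Then $0\leq B\leq\tau$, and by homogeneity
\begin{equation}\label{eq:excess}
 K^{-1}\Gamma(h)\leq\int(M_Q\phi)^p\,d\nu+B(Q)\phi_Q^p\qquad(h\prec Q).
\end{equation}

\medskip
\noindent\emph{Concentration.}
Let $h\prec Q$, $\phi_Q\leq1$, and $P=\widehat Q$. Then
$\phi_P\leq2^{-n}$ and $M_P\phi\leq\max(M_Q\phi,2^{-n}\one_{3P})$.
Applying \eqref{eq:excess} on $P$ and taking the supremum over $h$, we
obtain
\begin{equation}\label{eq:concentrate}
 B(Q)\leq2^{-np}\big(B(P)+\nu(3P)\big).
\end{equation}

\medskip
\noindent\emph{Splitting.}
Let $P_1,\dots,P_N$ be disjoint subcubes of $R$. Let $h^i\prec P_i$,
with associated functions $\phi^i$ satisfying $\phi^i_{P_i}\leq1$, and
put $h=\sum h^i$. The quantity $\E(F,Q)$ is homogeneous in $F$ and
depends only on $F\one_Q$. Taking $g=\sum c_ig_i\one_{P_i}$ with
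$\sum c_i^{p'}=1$, we therefore get $\Gamma(h)\geq\sum\Gamma(h^i)$.

The average of $\phi$ is at most $1$ on $R$ and on every dyadic cube
not contained in any $P_i$. Hence
$M_R\phi\leq\max(\one_{3R},\max_iM_{P_i}\phi^i)$. Applying
\eqref{eq:excess} on $R$ gives
\begin{equation}\label{eq:split}
 \sum_iB(P_i)\leq B(R)+\nu(3R).
\end{equation}
This extends to countable disjoint families.

\medskip
\noindent\emph{Packing.}
Choose $\Lambda$ so that $\gamma=2^{-n(p-1)}+2^{n+1}/\Lambda<1$. Let
$\mathscr B$ consist of the cubes with $B(P)>\Lambda\nu(3P)$. Fix
$P\in\mathscr B$. Apply \eqref{eq:split} in each child $Q$ of $P$, and
then \eqref{eq:concentrate}. The sum of $B$ over the maximal cubes of
$\mathscr B$ strictly inside $P$ is at most
\[
 \sum_{\widehat Q=P}\big(B(Q)+\nu(3Q)\big)
 \leq2^{-n(p-1)}B(P)+2^{n+1}\nu(3P)\leq\gamma B(P).
\]
Summing over the generations of $\mathscr B$ and using \eqref{eq:split}
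for the first one, we find
\[
 \sum_{P\in\mathscr B,\ P\subseteq R}B(P)
 \leq\frac{B(R)+\nu(3R)}{1-\gamma}\qquad(R\in\D).
\]
Put $U=B\one_{\mathscr B}$, so that $B(Q)\leq U(Q)+\Lambda\nu(3Q)$. The
last estimate and \eqref{eq:concentrate} show that $U$ satisfies the
hypotheses of Lemma~\ref{lem:convert}. Thus $B\lesssim W$ for a partial
tail $W$.

\medskip
\noindent\emph{The two conditions.}
Use \eqref{eq:excess} with $g$ a multiple of
$\one_{Q\cap\{u\leq m\}}$, and let $m\to\infty$. Fatou's lemma and
\eqref{eq:localmax} give \eqref{eq:dual}.

With $\phi=\one_Q$, \eqref{eq:excess} gives
$\E(gu,Q)\lesssim W(Q)^{1/p}\|g\|_{L^{p'}(u)}$ for admissible $g$.
Apply Young's inequality $st\leq s\log(e+s)+e^t$ with $s=gu/(gu)_Q$ and
$t=L_Q$. The mean of $e^{L_Q}$ over $Q$ is $e+1$, so
$\int_QL_Q\,gu\lesssim\E(gu,Q)$. Now \eqref{eq:direct} follows by
duality.
\end{proof}

\section{Local cubes and an embedding estimate}\label{sec:local}

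Let $W$ be a partial tail, and put $V(Q)=W(Q)-\nu(3Q)$. Then
\begin{equation}\label{eq:recursion}
 V(Q)=2^{-np}\big(V(\widehat Q)+b_{\widehat Q}\big).
\end{equation}
In particular, $V(Q)/|Q|^p$ does not decrease when we pass to a
subcube. Given $0<\varepsilon<1$, call $Q$ \emph{local} if
$\nu(3Q)>\varepsilon V(Q)$, and \emph{nonlocal} otherwise.

The triples of disjoint cubes may overlap without bound. The next lemma
shows that $\nu$ does not see this overlap for maximal local cubes.

\begin{lemma}\label{lem:covering}
There is $\varepsilon_0=\varepsilon_0(n,p)>0$ with the following
property. If $\varepsilon\leq\varepsilon_0$ and $R\in\D$, then the
maximal local cubes $R_i\subseteq R$ satisfy
\[
 \sum_i\nu(3R_i)\leq C_{n,p}\,\nu(3R).
\]
\end{lemma}

\begin{proof}
We may assume that $R$ is nonlocal and $\nu(3R)>0$. Then $V>0$ on all
subcubes of $R$. It suffices to consider finitely many $R_i$. Let $\Tf$
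be the finite tree of all dyadic cubes between some $R_i$ and $R$,
inclusive. Every cube of $\Tf$ other than the $R_i$ is nonlocal. By
\eqref{eq:recursion},
\[
 r_P:=\frac{\nu(3P)}{V(P)}\leq\varepsilon':=2^{np}\varepsilon
 \qquad(P\in\Tf).
\]
The sum of $V$ over the children of a nonlocal cube $P$ is at most
$2^{-n(p-1)}(1+\varepsilon)V(P)$. For small $\varepsilon_0$ this gives
\begin{equation}\label{eq:geometric}
 \sum_{P\in\Tf,\ P\subseteq Q}V(P)\lesssim V(Q)\qquad(Q\in\Tf).
\end{equation}
Define
\[
 S_t=t\sum_{P\in\Tf,\ r_P>t}V(P),\qquad S=\sup_{t>0}S_t<\infty .
\]
Then $\sum_i\nu(3R_i)\leq2^{np}S_\varepsilon$, so it is enough to
bound $S$. We also have
\begin{equation}\label{eq:Y}
 \sum_{P\in\Tf}r_P\,\nu(3P)=\sum_{P\in\Tf}r_P^2V(P)
 =2\int_0^{\varepsilon'}S_t\,dt\leq2\varepsilon'S .
\end{equation}

Fix $t$. From the cubes $P\in\Tf$ with $r_P>t$, select in order of
decreasing size a maximal family $\{P_j\}$ with disjoint triples. For
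each of these $P$ there is $j$ with $\ell(P_j)\geq\ell(P)$ and
$3P\cap3P_j\neq\emptyset$. Hence $P$ lies in a cube $Q\in\Tf$ with
$\ell(Q)=\ell(P_j)$ and $Q\subset5P_j$. For each $j$ there are at most
$5^n$ such $Q$.

We compare $V(Q)$ with $V(P_j)$. The cubes strictly containing $R$
contribute equally to both. Let $k\geq1$ and $Q^{(k)}\subseteq R$. Then
$Q^{(k)}$ and $P_j^{(k)}$ are neighbors. Let $P$ be the smaller of
$P_j^{(k+1)}$ and $R$. We have $P\in\Tf$ and $3Q^{(k)}\subset3P$, so
\[
 2^{-knp}b_{Q^{(k)}}\leq2^{np}\frac{|P_j|^p}{|P|^p}\,\nu(3P)
 \leq2^{np}\,V(P_j)\,r_P .
\]
Each $P$ arises from at most two values of $k$. Since
$tV(P_j)<\nu(3P_j)$, it follows that
\[
 tV(Q)\lesssim\nu(3P_j)\Big(1+\sum_{P\in\Tf,\ P\supseteq P_j}r_P\Big).
\]
Now use \eqref{eq:geometric}, sum over $j$, and recall that the cubes
$3P_j$ are disjoint. By \eqref{eq:Y},
\[
 S_t\leq C\nu(3R)+C\sum_{P\in\Tf}r_P\,\nu(3P)
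 \leq C\nu(3R)+2C\varepsilon'S ,
\]
where $C$ depends only on $n$ and $p$. Take the supremum over $t$ and
choose $\varepsilon_0$ so that $2C\varepsilon'\leq1/2$.
\end{proof}

From now on $\varepsilon=\min(\varepsilon_0,1/(2C_0))$, with $C_0$ from
\eqref{eq:slow}. Thus $W(Q)\lesssim\nu(3Q)$ on local cubes and
$W(Q)\leq2V(Q)$ on nonlocal ones. Let $\Wf_k^*$ be the family of
maximal local subcubes of the cubes of $\Wf_k$. By
Lemma~\ref{lem:covering} and \eqref{eq:whitney},
\begin{equation}\label{eq:localsum}
 \sum_k2^{kp}\sum_{R\in\Wf_k^*}W(R)\lesssim\int(Mf)^p\,d\nu .
\end{equation}

\begin{proposition}\label{prop:embedding}
For every partial tail,
\[
 \sum_{Q\ \rm slow}a_QV(Q)\lesssim\int(Mf)^p\,d\nu .
\]
\end{proposition}

\begin{proof}
Let $X$ be the part of the sum with $\ell(Q)\geq\ell_0$, where
$\ell_0>0$. It is finite by the last assertion of
Lemma~\ref{lem:growth}. Inserting the definition of $V$ and using
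\eqref{eq:slow}, we get
\[
 X\leq C_0\sum_{\ell(P)\geq\ell_0}a_Pb_P .
\]
For rapid $P$, use $a_Pb_P\leq\omega_P^p\nu(3P)$ and \eqref{eq:rapid}.
For slow nonlocal $P$ we have $b_P\leq\varepsilon V(P)$, so these cubes
contribute at most $X/2$. A local cube $P$ of level $k$ satisfies
$a_P\lesssim2^{kp}$ and lies in some $R\in\Wf_k^*$. By
\eqref{eq:packing} and \eqref{eq:localsum}, the local cubes contribute
$O(\int(Mf)^pd\nu)$. Absorb $X/2$ and let $\ell_0\to0$.
\end{proof}

\section{The sparse estimate and completion of the proof}
\label{sec:completion}

\begin{proposition}\label{prop:sparse}
Let $W$ be a partial tail satisfying either \eqref{eq:direct} and
\eqref{eq:dual}, or \eqref{eq:bump}. If $\Sf$ is thin, then
\[
 \int\Big(\sum_{Q\in\Sf}f_{3Q}\one_Q\Big)^pu\lesssim\int(Mf)^p\,d\nu .
\]
\end{proposition}

\begin{proof}
In both cases \eqref{eq:direct} holds, so $u\,dx\lesssim d\nu$ by
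Lemma~\ref{lem:ac}. The rapid cubes of $\Sf$ are therefore handled by
\eqref{eq:rapid} with $s=1$.

Let $\Sf'$ consist of the slow nonlocal cubes of $\Sf$. For fixed $x$,
the numbers $N_Q(x)$ with $x\in Q\in\Sf$ are distinct positive
integers, and $\sum j^{-p'}<\infty$. By H\"older's inequality,
\eqref{eq:count} and \eqref{eq:direct},
\[
 \int\Big(\sum_{Q\in\Sf'}f_{3Q}\one_Q\Big)^pu
 \lesssim\sum_{Q\in\Sf'}f_{3Q}^p\int N_Q^p\,u
 \lesssim\sum_{Q\in\Sf'}a_QV(Q).
\]
Proposition~\ref{prop:embedding} bounds this sum. We may thus assume
that all cubes of $\Sf$ are local.

\medskip
\noindent\emph{Two stopping families.}
For $Q\in\Sf$, let $R(Q)$ be the cube of $\Wf^*_{k(Q)}$ containing $Q$.
It has the same level as $Q$. Let $\Rf$ be the finite family of these
cubes. Its members of a given level are disjoint. By
\eqref{eq:whitney} and \eqref{eq:localsum},
\begin{equation}\label{eq:Sigma}
 \Sigma:=\sum_{R\in\Rf}2^{k(R)p}W(R)
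 +\sum_k\sum_{R'\in\Wf_k}2^{kp}\nu(3R')\lesssim\int(Mf)^p\,d\nu .
\end{equation}
By duality and Lemma~\ref{lem:levels}, it suffices to prove that
\begin{equation}\label{eq:goal}
 \sum_{Q\in\Sf}2^{k(Q)}\int_Qgu\lesssim\Sigma^{1/p}
\end{equation}
for bounded $g\geq0$ with $\|g\|_{L^{p'}(u)}=1$.

Write $\langle g\rangle_Q=u(Q)^{-1}\int_Qgu$, with the value $0$ if
$u(Q)=0$. Define the principal cubes as usual: start from the maximal
cubes of $\Rf$, and inside a principal cube $G$ select the maximal
dyadic cubes on which this average exceeds $2\langle g\rangle_G$. Let
$\pi Q$ be the smallest principal cube containing $Q$. Then
$\langle g\rangle_Q\leq2\langle g\rangle_{\pi Q}$, and the dyadic
maximal theorem for $u$ gives
\begin{equation}\label{eq:principal}
 \sum_{G\ \rm principal}\langle g\rangle_G^{p'}u(G)\lesssim1 .
\end{equation}

\medskip
\noindent\emph{Cubes with $\pi Q\subseteq R(Q)$.}
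For $R\in\Rf$, let $g_R$ be the supremum of $\langle g\rangle_G\one_G$
over the principal cubes $G\subseteq R$ with $k(G)=k(R)$. Each $G$
occurs for at most one $R$, so $\sum_R\int g_R^{p'}u\lesssim1$. If
$\pi Q\subseteq R(Q)$, then $\pi Q$ has the level of $R(Q)$. This part
of \eqref{eq:goal} is therefore at most
\[
 2\sum_{R\in\Rf}2^{k(R)}\int N_R\,g_R\,u
 \lesssim\Big(\sum_{R\in\Rf}2^{k(R)p}\E_p(R)\Big)^{1/p}
 \lesssim\Sigma^{1/p}.
\]

\medskip
\noindent\emph{Cubes with $\pi Q\supsetneq R(Q)$.}
Here $\pi R(Q)=\pi Q$. Put
\[
 \rho(R)=\sum_{Q\in\Sf,\ Q\subseteq R}u(Q)\lesssim\E_1(R)\lesssim W(R)
 \qquad(R\in\D).
\]
For a principal cube $G$, let $\Rf_G=\{R\in\Rf:\pi R=G\}$. Let
$\Sigma_G$ be the part of \eqref{eq:Sigma} formed by the terms with
$\pi R=G$ or $\pi R'=G$. Then $\sum_G\Sigma_G\leq\Sigma$. By
\eqref{eq:principal} and H\"older's inequality, it remains to show that
\begin{equation}\label{eq:corona}
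 \sum_{R\in\Rf_G}2^{k(R)}\rho(R)\lesssim u(G)^{1/p'}\Sigma_G^{1/p}.
\end{equation}

We may assume that $u(G)$ and $\Sigma_G$ are positive. Choose an
integer $m$ with $2^{mp}\asymp\Sigma_G/u(G)$. The right-hand side of
\eqref{eq:corona} is comparable both to $2^mu(G)$ and to
$2^{-m(p-1)}\Sigma_G$. If $k(R)\geq m$, then
\begin{equation}\label{eq:high}
 2^{k(R)}\rho(R)\lesssim2^{-m(p-1)}\,2^{k(R)p}W(R),
\end{equation}
and these terms have the required sum. Let $\Rf_G'$ consist of the
remaining cubes, and put $j(R)=m-k(R)\geq1$ for them.

\medskip
\noindent\emph{Proof of \eqref{eq:corona} under \eqref{eq:dual}.}
For $R\in\Rf_G'$, let $\Sf_R$ be generation $j(R)$ of the cubes of
$\Sf$ contained in $R$. Then
\[
 \rho(R)\leq j(R)u(R)+\sum_{Q\in\Sf_R}\rho(Q),\qquad
 \sum_{Q\in\Sf_R}|Q|\leq2^{-j(R)}|R| .
\]
The terms $j(R)u(R)$ contribute at most
$\sum_{k<m}2^k(m-k)u(G)\lesssim2^mu(G)$.

For the other terms, fix a maximal cube $R_0$ of $\Rf_G'$ and let
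\[
 \phi=\sum_{R\in\Rf_G',\ R\subseteq R_0}2^{k(R)}\sum_{Q\in\Sf_R}\one_Q .
\]
We estimate $\phi_P$ for $P\subseteq R_0$. The cubes $R\supseteq P$
have different levels, so they contribute at most twice the largest of
the numbers $2^{k(R)}$. By \eqref{eq:weak}, the cubes $R\subsetneq P$
contribute at most
\[
 \sum_{k<m}2^k\,2^{k-m}\,\frac{|P\cap\Omega_k|}{|P|}\lesssim2^{k(P)} .
\]
In particular, $\phi_{R_0}\lesssim2^{k(R_0)}$.

The second contribution is present only if $P$ contains a cube of
$\Rf_G'$. In that case either $k(P)=k(R_0)$, or the cube
$R'\in\Wf_{k(P)}$ containing $P$ is strictly inside $R_0$. Such an $R'$
lies between two cubes of $\Rf_G$, so $\pi R'=G$. Consequently,
$M_{R_0}\phi$ is bounded by a constant times the supremum of the
functions $2^{k(R)}\one_{3R}$ and $2^k\one_{3R'}$, taken over those
terms of $\Sigma_G$ whose cubes lie in $R_0$. Let $\Sigma_{G,R_0}$ be
the sum of these terms. By \eqref{eq:localmax},
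\[
 \int_{3R_0}(M\phi)^p\,d\nu+W(R_0)\phi_{R_0}^p\lesssim\Sigma_{G,R_0}.
\]
Condition \eqref{eq:dual} on $R_0$ now gives
\[
 \sum_{R\in\Rf_G',\ R\subseteq R_0}2^{k(R)}\sum_{Q\in\Sf_R}\rho(Q)
 \lesssim u(R_0)^{1/p'}\Sigma_{G,R_0}^{1/p}.
\]
The cubes $R_0$ are disjoint, so H\"older's inequality proves
\eqref{eq:corona}.

\medskip
\noindent\emph{Proof of \eqref{eq:corona} under \eqref{eq:bump}.}
Let $R\in\Rf_G'$ with $u(R)>0$. Put $j=j(R)$, $D=\E_1(R)/u(R)$ and
$\theta=1+\delta/(p-1)$. If $D\leq2^jj^{-\theta}$, then
$2^{k(R)}\rho(R)\lesssim2^mj^{-\theta}u(R)$. Since $\theta>1$, the sum
of these terms is $O(2^mu(G))$.

Otherwise $\log(e+D)\gtrsim j$. At least half of the integral $\E_1(R)$
comes from the set where $L_R>D/2$. Hence \eqref{eq:bump} gives
\[
 W(R)\gtrsim\E_1(R)\,D^{p-1}\log^{p-1+\delta}(e+D)
 \gtrsim2^{j(p-1)}\rho(R).
\]
Thus \eqref{eq:high} holds for $R$ as well, and \eqref{eq:corona}
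follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bump}]
Propositions~\ref{prop:model} and~\ref{prop:necessity} show that each
of (i) and (iii) implies (v). Clearly (ii) implies (i).

Assume (v) or \eqref{eq:bump}. By monotone convergence, it suffices to
prove (iv) for finite $\Sf$ and bounded compactly supported $f$. To
each $I\in\Sf$ attach the dyadic cubes $Q$ that meet $I$ and satisfy
$\ell(I)\leq\ell(Q)<2\ell(I)$. Then $I\subset3Q$ and
$f_I\one_I\leq6^n\sum_Qf_{3Q}\one_Q$. Counted with multiplicity, the
attached cubes contained in any $R\in\D$ have total measure at most
$12^n\eta^{-1}|R|$. In particular, the multiplicities are bounded.

By \cite[Lemma~6.6]{LN}, a family with Carleson constant $\Lambda$
splits into $N$ families with Carleson constant $1+(\Lambda-1)/N$. The
attached cubes therefore split into boundedly many thin families, and
Proposition~\ref{prop:sparse} gives (iv).

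Assume (iv). For a Calder\'on--Zygmund operator $T$ and a bounded
compactly supported $f$, there is an $\eta_n$-sparse family with
$|Tf|\leq C_TA_\Sf|f|$ almost everywhere~\cite{LernerSparse}. This
gives (ii).

For $f$ as in (iii), let $F$ be its local sharp maximal function with a
sufficiently small parameter. There is an $\eta_n$-sparse family such
that
\[
 |f|\lesssim A_\Sf F\qquad\text{and}\qquad MF\lesssim f^\#
\]
almost everywhere; see \cite{JT} and
\cite[Section~2.2 and Theorem~2.3]{LernerWeak}. The second inequality
holds at every point. Indeed, on any cube $I$ we have
\[
 f^\#\lesssim M\big((f-f_{3I})\one_{3I}\big)+\inf_If^\#,
\]
so the weak type $(1,1)$ gives
$F_I\lesssim\operatorname{ess\,inf}_If^\#\lesssim\inf_If^\#$. Hence
(iv) implies (iii).

The last assertion of Theorem~\ref{thm:bump} is
Proposition~\ref{prop:loglog} below.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

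We first derive the one-weight theorem. The entropy count in the proof
is that of \cite[Section~5]{LO}.

\begin{proof}[Proof of Corollary~\ref{cor:Cp}]
Fix $k$ with $2^{kn(p-1)}\geq2^{n+2}$. Call $P$ a \emph{drop} if
$w_{3Q}\leq2^{-n-1}w_{3P}$ for some $Q$ with $Q^{(k)}=P$. Put
$b_P=w(3P)$ for drops and $b_P=0$ otherwise, and define $W$ by
\eqref{eq:partial}.

Fix $Q$, and let $\theta_i=w(3Q^{(ik)})/|Q^{(ik)}|^p$. By
\eqref{eq:full}, $\tau(Q)\asymp|Q|^p\sum_{i\geq0}\theta_i$. If $i\geq1$
and $Q^{(ik)}$ is not a drop, then $\theta_i\leq\theta_{i-1}/2$. The
series is therefore comparable to the sum of $\theta_0$ and the terms
coming from drops. Thus $W\asymp\tau$.

We check \eqref{eq:packing}. The cubes $3P$, $P\in\D$, form $3^n$
dyadic lattices \cite[Theorem~3.1]{LN}. For a cube $I$ of one of them,
put
\[
 \Delta(I)=\sum_{I'}|I'|\big(w_{I'}\log(w_{I'}/w_I)-w_{I'}+w_I\big),
\]
where $I'$ runs over its descendants of generation $k+1$. Every summand
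is nonnegative. If $I=3P$ and $P$ is a drop, then some $I'$ lies in the
corresponding cube $3Q$, and $w_{I'}\leq2^nw_{3Q}\leq w_I/2$. Hence
$\Delta(3P)\gtrsim w(3P)$.

For a cube $J$ of the lattice, telescoping and Jensen's inequality give
\[
 \sum_{I\subseteq J}\Delta(I)\leq(k+1)\int_Jw\log\frac w{w_J}
 \lesssim_r|J|\Big(\frac1{|J|}\int_Jw^r\Big)^{1/r}.
\]
The triples of the subcubes of $R$ that belong to one lattice lie in at
most $2^n$ of its cubes $J$ of side $3\ell(R)$ meeting $3R$. By
\eqref{eq:Cp}, we conclude that
$\sum_{P\subseteq R}b_P\lesssim\tau(R)\lesssim W(R)$.

So $\tau$ is comparable to a partial tail, and it dominates all of
them. This proves the second assertion. Finally, if $u=w$, then
\eqref{eq:bump} follows from H\"older's inequality and \eqref{eq:Cp},
since $e^{L_Q}$ has mean $e+1$ over $Q$.
\end{proof}

\begin{remark}[Finding the partial tail]\label{rem:iteration}
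Let $E(Q)$ be the left-hand side of \eqref{eq:direct} or of
\eqref{eq:bump}. Given $K\geq1$, start from $U_0=0$ and let
$U_{i+1}(Q)$ be the largest of the three numbers
\[
 0,\qquad
 \frac1K\Big(E(Q)+\sum_{P\subsetneq Q}U_i(P)\Big)-\nu(3Q),\qquad
 2^{np}\max_{\widehat P=Q}U_i(P)-K\nu(3Q).
\]
The sequence $U_i$ is nondecreasing. A partial tail with $E\lesssim W$
exists if and only if, for some $K$, we have $U_i\leq K\tau$ for all
$i$.

Indeed, if this bound holds, then Lemma~\ref{lem:convert} applies to
$U=\lim U_i$, and $E(Q)\leq K(U(Q)+\nu(3Q))$. Conversely, suppose that
$E\lesssim W$. Summing \eqref{eq:recursion} and using
\eqref{eq:packing}, we get $\sum_{P\subsetneq Q}V(P)\lesssim W(Q)$. For
large $K$, induction then gives $U_i\leq V\lesssim\tau$.
\end{remark}

\begin{remark}[The scope of the result]
The assumption $p>1$ is used throughout, and we make no claim for
$p\leq1$. For $n\geq2$, the proof of necessity uses all the Riesz
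transforms. We have not found an exact replacement for \eqref{eq:dual}
that is free of test functions.
\end{remark}

\appendix
\section{Why the conditions cannot be simplified}\label{app}

Both examples are on the line, with $d\nu=v\,dx$. The first shows that
the two-weight analogue of Muckenhoupt's conjecture is false.

\begin{proposition}\label{prop:counter}
There are weights $u\leq v$ such that
\begin{equation}\label{eq:twoCp}
 \operatorname*{ess\,sup}_Iu\lesssim\frac1{|I|}\int(M\one_I)^pv<\infty
\end{equation}
for every interval $I$, but \eqref{eq:main} fails for $T=H$.
\end{proposition}

\begin{proof}
For $j\geq j_0$, where $j_0$ is large, let
\[
 x_j=4^{-j},\qquad e_j^{p-1}=j\,x_j^p,\qquad
 t_j^p=(\log j)(\log\log j)^2 .
\]
The ratio $t_je_j/x_j$ decays exponentially. Put $E_j=[x_j,x_j+e_j]$
and
\[
 u=\sum_j\one_{E_j},\qquad
 v=u+\one_{\{|x|>1\}}+\frac{\one_{(-1/2,0)}}{|x|\log^2|x|}.
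\]
Thus $v([-s,0])=1/\log(1/s)$ for $s\leq1/2$.

Suppose that $I$ meets $E_j$. We need $\int(M\one_I)^pv\gtrsim|I|$. If
$|I|\leq e_j$, integrate over $E_j$. If $e_j\leq|I|\leq x_j$, the
integral over $[-x_j,0]$ is at least a constant times
$(|I|/x_j)^p/j\geq|I|$. If $x_j\leq|I|\leq1$, integrate over
$[-|I|/2,0]$. If $|I|>1$, integrate over $[1,1+|I|]$. This proves
\eqref{eq:twoCp}.

Let $h_j=x_j/(t_je_j)$ and
$f=\sum_{j_0\leq j\leq N}h_j\one_{[x_j-t_je_j,\,x_j]}$. The $j$th term
has integral $x_j$. Hence $Mf\lesssim(1+|x|)^{-1}$ for $x<0$ and for
$x>1$, while $Mf\lesssim h_j$ on $E_j$. Since
$h_j^pe_j=1/(jt_j^p)$,
\[
 \int(Mf)^pv\lesssim1+\sum_j\frac1{j(\log j)(\log\log j)^2}\lesssim1 .
\]
On $E_j$, $j\leq N$, the Hilbert transform of the $j$th term has
modulus at least $\pi^{-1}h_j\log t_j$. The other terms contribute
$O(j)$, which is negligible because $h_j$ grows exponentially.
Therefore
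\[
 \int|Hf|^pu\gtrsim\sum_{j_0\leq j\leq N}
 \frac{(\log\log j)^{p-2}}{j\log j}\longrightarrow\infty
 \qquad(N\to\infty).\qedhere
\]
\end{proof}

The second example completes the proof of Theorem~\ref{thm:bump}. With
$\beta=0$, it also shows that \eqref{eq:direct} alone gives no bound in
\eqref{eq:main}.

\begin{proposition}\label{prop:loglog}
Let $0\leq\beta<p-1$ and $\Psi(t)=t^p\log^\beta(e+t)$. There are pairs
$(u,v)$ satisfying $\int_I\Psi(L_I)u\lesssim v(3I)$ for all intervals,
with a fixed constant, for which the best constant in \eqref{eq:main}
with $T=H$ is arbitrarily large.
\end{proposition}

\begin{proof}
Let $s=2^{-N}$ and $\sigma(x)=\log(e+|x|/s)$. Put
\[
 u=s^{-1}\one_{[0,s]},\qquad
 v=\frac{\sigma^{p-1}\log^\beta(e+\sigma)}{s+|x|},\qquad
 f=\frac{\one_{[-1,0]}}{\sigma}.
\]
Suppose that $I$ meets $[0,s]$. If $|I|\leq s$, then
$\int_I\Psi(L_I)u\lesssim|I|/s\lesssim v(I)$. If $|I|>s$, this integral
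is $O(\Psi(\sigma(|I|)))=O(v(3I))$.

We have $Mf\lesssim1/\sigma$ on $[-1,1]$ and $Mf\lesssim1/(N|x|)$
elsewhere. It follows that $\int(Mf)^pv\lesssim(\log N)^{1+\beta}$. On
$[0,s]$,
\[
 |Hf|\gtrsim\int_0^1\frac{dy}{(s+y)\sigma(y)}\gtrsim\log N .
\]
The constant in \eqref{eq:main} is thus at least
$c(\log N)^{p-1-\beta}$.
\end{proof}

\end{document}
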